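\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\AND}{\,.AND.\,}
\newcommand{\NOT}{.NOT.\,}
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}
\centerline{\bf Immune Network: Capacity and Permanence of Memory in Shape Space}

\vspace{1.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:}
In the shape-space automaton of Chowdhury, Deshpande and Stauffer a single
antigen has been observed to leave behind a recurring pulse of activity. We
determine how much this network can remember. It supports memories which no
later infection can alter. In $d$ dimensions two rounds of injections can
write $\frac12(1-1/d)$ bits per clone in this permanent form, and the limit
$\frac12$ as $d\to\infty$ cannot be exceeded by attractors of any period. For
random antigens and large $d$ we prove a sharp threshold. Let each of $N$
clones have $K=2d+1$ partners. The virgin network can memorize up to
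$(1-o(1))N\ln K/K$ simultaneously presented antigens, with a vanishing
fraction of errors. It then tolerates these for ever, while eliminating almost
any other antigen in two steps. Above the threshold a typical antigen leaves
no trace after six steps. We also find the exact crossover function.

\vspace{1cm}

\section{Introduction:}

An immune system remembers what it should attack, and also what it should
spare. In 1953 Billingham, Brent and Medawar \cite{bbm53} showed that mice
exposed to foreign cells before birth can later accept grafts from the donor
strain while still rejecting other grafts. Two decades later Jerne
\cite{jerne74} proposed that the clones of lymphocytes regulate one another
through a network. If such a network is the seat of memory, it must hold many
antigens at once, and new infections must not wipe out the old ones.

Chowdhury, Deshpande and Stauffer \cite{chow94} introduced a Boolean network
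with both intra-clonal and inter-clonal interactions, which we call the CDS
model. The result emphasized in Chowdhury's review \cite{chow98} is the
observation that infection of {\it one} site produces a pulse which recurs
indefinitely. In this paper we prove, without changing the rules of the model,
that it can store a number of antigens {\it proportional to the number of
clones}, and retain them under {\it arbitrary} later infections. We also
prove matching impossibility results in high dimensions. Theorem 1 gives the
capacity in bits; Theorems 2 and 3 give the threshold for random antigens.

\section{A brief summary of earlier theories of network memory:}

$\bullet$ {\it Localized memories:} De Boer and Hogeweg \cite{boer89} argued
that idiotypic signals percolate through the network. Weisbuch, De Boer and
Perelson \cite{weis90} found conditions under which a memory stays localized,
and the capacity of such models was estimated in \cite{weop94,bout95}.

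\noindent$\bullet$ {\it Spin-glass models:} Parisi \cite{parisi90} pointed out
that a network memory needs $e^{aN}$ stable states with $a>0$, and that for
random couplings these can be counted by the replica method. Such a count does
not say which states antigens can produce. Agliari et al.\ \cite{agl13} found,
also by replicas, parallel retrieval of an extensive number of patterns which
are written into the couplings.

\noindent$\bullet$ {\it Window automata:} Simulations of automata on shape
space show stable and chaotic regimes \cite{stweis92}, and a loss of
plasticity with age \cite{zorz98}. In a stochastic bit-string model, Behn and
coworkers \cite{schulz14} obtained tolerance of one or several self antigens
by simulation and mean-field theory.

These models and their criteria of success differ, so their numerical
capacities cannot be compared directly. To our knowledge, however, there has
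been no proof for an idiotypic network that an extensive memory is written by
the antigens themselves, survives every later infection, and is asymptotically
optimal. We establish all three properties, in a model where the response
to one antigen is not localized at all.

\section{The Shape-Space Network and Its Mathematical Description:}

\subsection{Dynamical maps}

The shape space is the periodic lattice of side $L$ in $d$ dimensions, with
$N=L^d$ sites, or ${\mathbb Z}^d$ if $L=\infty$. The unit vectors are $e_i$
and $|x-y|$ is the lattice distance. We write $U_k(X)$ for the set of sites
within distance $k$ of $X$, and $U=U_1$. The clone at $r$ is regulated by the
$K=2d+1$ clones in $U(-r)$.

The Boolean variables $Ab$, $B$, $H$ and $Ag$ represent antibodies, $B$-cells,
helper cells and antigen. A site is {\it high} if $H=1$ and {\it low}
otherwise; $H_t$ is the set of high sites at time $t$. Put $St(r,t)=1$
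(stimulation) if and only if $Ag(r,t)=1$ or $U(-r)$ meets $H_t$. Put
$Su(r,t)=1$ (suppression) if and only if $U(-r)\subset H_t$. The CDS maps
\cite{chow94,chow98} are
\begin{equation}
\begin{aligned}
Ab(r,t+1)&=Ag(r,t)\AND B(r,t)\AND H(r,t),\\
B(r,t+1)&=St(r,t)\AND H(r,t),\\
H(r,t+1)&=St(r,t)\AND[\NOT Su(r,t)],\\
Ag(r,t+1)&=Ag(r,t)\AND[\NOT Ab(r,t)].
\end{aligned}
\label{maps}
\end{equation}
We start from the virgin state, $Ab=B=H=0$ at $t=0$. An {\it injection} at
$(r,t)$ sets $Ag(r,t)=1$. Since $H(r,t)=1$ implies $St(r,t-1)=1$,
\begin{equation}
Ab(r,t+1)=Ag(r,t)\AND H(r,t-1)\AND H(r,t)\qquad(t\ge1).
\label{ab}
\end{equation}
Thus a lone antigen injected into the virgin network disappears after four
steps. A clone which stays high eliminates its antigen within two steps. A
clone which is low at every other step never eliminates it, i.e., it is
{\it tolerant}.

\subsection{Response to a single antigen}

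On the infinite lattice the activity set off by one antigen does return for
ever, and it reaches every part of the shape space.

\medskip\noindent{\bf Proposition:} {\it Let $L=\infty$ and infect a finite
non-empty set at $t=0$. For every $r$, at least one of the sites $r,-r$ is
high infinitely often.}

\medskip\noindent{\it Proof:} Let $X_t=(-1)^tH_t$. If $U(r)$ meets both $X_t$
and its complement, then $r\in X_{t+1}$. Each $X_t$ is finite, so by induction
it is non-empty for all $t\ge1$. If $r\notin X_t$ for all $t\ge T$, then
$U(r)$ cannot meet $X_t$ for any $t\ge T$. By connectedness $X_T$ would be
empty, a contradiction. \eop

On a finite lattice the pulse can die. Let $L$ be even, let
$D=dL/2=2^k-1\ge3$, and infect the origin. The antigen affects $H$ only in the
first step, since $U(0)$ contains a high site at $t=1,2,3$. A site with
$|r|=\rho$ sees exactly those of the distances $\rho-1,\rho,\rho+1$ which lie
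in $[0,D]$. The radial profile therefore obeys Wolfram's rule 126
\cite{wolf83}, and Pascal's rule gives by induction
$$H(r,s+1)=\binom{s}{\lfloor (s-\rho)/2\rfloor}\bmod 2\qquad(0\le s\le D).$$
For $s=D$ all these numbers are odd, so every clone is suppressed in the next
step. This happens, for example, for $d=3$, $L=10$. A reliable memory needs a
different mechanism.

\subsection{Locked patterns}

\noindent{\bf Lemma 1:} {\it Let the sets $P,Q$ satisfy
\begin{equation}
U(P)\subset U_2(Q),\qquad U(Q)\subset U_2(P).
\label{lock}
\end{equation}
Suppose that at time $t_0$ all sites of $P$ are low and all sites of $U(Q)$
are high. Then the same holds at times $t_0+2,t_0+4,\dots$, while at times
$t_0+1,t_0+3,\dots$ all sites of $-Q$ are low and all sites of $-U(P)$ are
high. This is true whatever antigens are present.}

\medskip\noindent{\it Proof:} If $r\in-Q$ then $U(-r)\subset U(Q)$, so $r$ is
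suppressed. If $r\in-U(P)$ then $U(-r)$ contains a site of $P$, so $r$ is not
suppressed. By (\ref{lock}), $U(-r)$ also contains a site of $U(Q)$, so $r$ is
stimulated. Hence the hypotheses hold at time $t_0+1$ with $(-Q,-P)$ in place
of $(P,Q)$, and we iterate. \eop

\section{Beyond a Single Antigen; Capacity of the Network:}

Let $L\ge3$ be finite. Let ${\cal N}$ be the number of attractors of the
antigen-free dynamics, of all periods. Let $\Omega$ be the number of states
which can occur two steps after an arbitrary antigen-free state. Clearly
${\cal N}\le\Omega$. No scheme of storage, even one using transients, can
retain more than $\log_2\Omega$ bits after the antigens have gone.

\medskip\noindent{\bf Theorem 1:} {\it (a) For every integer $1\le m\le K$,
$$\frac{\log_2\Omega}{N}\le\frac{K}{2K-m}+\frac{\log_2(2em)}{m}.$$
(b) Let $d\ge2$ and let $4d$ divide $L$. Injections at $t=0$ and $t=1$ can
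drive the virgin network to any one of $2^{(1-1/d)N/2}$ distinct attractors.
All the injected antigens are gone by $t=5$, and no injection at $t\ge2$ ever
changes $H_t$.}

\medskip
Taking $m=\lceil\sqrt{K\ln K}\rceil$ we obtain, on these lattices,
\begin{equation}
\frac12-\frac1{2d}\le\frac{\log_2{\cal N}}{N}\le\frac{\log_2\Omega}{N}
\le\frac12+O\Big(\sqrt{\frac{\ln d}{d}}\Big).
\end{equation}
So the capacity tends to half a bit per clone. On the square lattice of
\cite{chow98} it is at least a quarter of a bit per clone.

\medskip\noindent$\bullet$ {\bf Proof of (a):} We adapt the covering argument
of Sapozhenko \cite{sapo01}. The analogous exponent for maximal independent
sets, and a construction analogous to the one in (b), can be found in
\cite{ilka13}.

Suppose there is no antigen at time $t$. The whole state at $t+2$ is then a
function of the set $Z$ of sites which are low at $t+1$, so it suffices to
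count the possible $Z$. For each $r\in Z$ the function $H(\cdot,t)$ is
constant on $U(-r)$.

Start with $Z_0=C=\emptyset$. As long as some $r\in Z$ has
$|U(-r)\setminus C|\ge m$, add $r$ to $Z_0$ and $U(-r)$ to $C$. At the end
$|Z_0|\le N/m$. Label $Z$ by $Z_0$ together with the constant values of
$H(\cdot,t)$ on the sets $U(-r)$, $r\in Z_0$. The number of labels is at most
$$\sum_{j\le N/m}\binom Nj2^j\le(2em)^{N/m}.$$
A label determines $C$, the values of $H(\cdot,t)$ on $C$, and the set
$$R=\{r:|U(-r)\setminus C|<m\}\supset Z.$$
Given the label, we can specify $Z$ either as a subset of $R$, or through the
values of $H(\cdot,t)$ outside $C$. So at most $2^s$ sets share a label, where
$s=\min(|R|,N-|C|)$. Counting the pairs $(r,x)$ with $r\in R$ and
$x\in U(-r)\cap C$ gives $(K-m)|R|\le K|C|$. Hence $(K-m)s\le K(N-s)$, i.e.,
$s\le KN/(2K-m)$. \eop

This proof applies to any network in which each clone regulates, and is
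regulated by, $K$ clones.

\medskip\noindent$\bullet$ {\bf Proof of (b):} Let ${\cal E}$ and ${\cal O}$
be the even and odd sublattices. As in the construction of perfect lattice
codes \cite{gowe70}, consider a linear function,
$$\psi(x)=\sum_{i=1}^d(2i-1)x_i\bmod 4d.$$
It is even exactly on ${\cal E}$. On the $2d$ neighbours of an odd site it
takes each even value once. Hence every odd site has a neighbour in each of
the disjoint sets $D_1=\psi^{-1}(0)$ and $D_0=\psi^{-1}(2d)$, and $D_1=-D_1$.
The set $F={\cal E}\setminus(D_0\cup D_1)$ has $(1-1/d)N/2$ sites.

To store $T\subset F$, put $Q=T\cup D_1$ and $P={\cal E}\setminus Q$. Inject
$A_0=Q\cap(-Q)$ at $t=0$ and $A_1=Q\setminus A_0$ at $t=1$. Then $H_1=A_0$,
and no site is suppressed at $t=1$. Every odd site is stimulated, because
$D_1\subset A_0$. An even site $r$ is stimulated exactly when $r\in Q$ or
$-r\in A_0$, that is, when $r\in Q$. Thus $H_2={\cal O}\cup Q=U(Q)$. Since
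$P\supset D_0$ and $Q\supset D_1$, both $U_2(P)$ and $U_2(Q)$ are the whole
lattice. Lemma 1 gives, regardless of later injections,
$$H_t={\cal O}\cup Q\quad(t=2,4,\dots),\qquad
H_t={\cal O}\cup(-P)\quad(t=3,5,\dots).$$
We recover $T=H_t\cap F$ in the phase in which the origin is high, so
different sets $T$ give different cycles. The sites of $A_0$ are high at
$t=1,2$, and those of $A_1\subset Q\cap(-P)$ at $t=2,3$. By (\ref{ab}) their
antigens disappear at $t=4$ and $t=5$, respectively. \eop

\section{Random Antigens; Tolerance and Its Breakdown:}

A host does not choose its antigens. Suppose now that a random set $A$ is
infected at $t=0$, each site independently with probability $p\le\frac12$. One
may think of $A$ as the ``self'' which the newborn network encounters. Put
$$q=(1-p)^K.$$
Throughout this section $K\le L\le\infty$, and $v$ is a site at distance more
than $10$ from $-v$. This excludes at most $2^dK^{10}$ sites, a negligible
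fraction. Limits refer to $d\to\infty$ and are uniform in $L$ and $v$. The
symbol $\kappa$ denotes positive absolute constants.

We use the following terms when the stated property holds simultaneously for
{\it all} schedules of further injections at times $t\ge2$.

\noindent$\bullet$ The site $v$ is {\it marked} if it is low at all odd
$t\ge3$. By (\ref{ab}), any dose of its antigen given at $t\ge4$ is then
tolerated for ever.

\noindent$\bullet$ It is {\it blank} if it is high at all odd $t\ge3$.

\noindent$\bullet$ It is {\it armed} if it is high at all $t\ge2$. Any dose
given at $t\ge3$ is then eliminated within two steps.

\medskip\noindent{\bf Theorem 2:} {\it Fix $0<\delta<1$ and put
$\eta=\exp(-K^{\delta/2})$. For all sufficiently large $d$ and
\begin{equation}
K^{-2+\delta}\le p\le(2-\delta)\frac{\ln K}{K},
\label{range}
\end{equation}
we have
\begin{align}
\Pr(v\text{ marked}\mid v\in A)&\ge1-\eta,\label{t1}\\
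\Pr(v\text{ blank}\mid v\notin A)&\ge1-(1-q)^d-\eta,\label{t2}\\
\Pr(v\text{ armed}\mid v\notin A)&\ge1-q-(1-q)^d-\eta.\label{t3}
\end{align}
If $p=(\ln K+c)/K$ with $c$ fixed, then
\begin{equation}
\Pr(v\text{ marked}\mid v\notin A)\longrightarrow\exp(-e^{-c}).\label{t4}
\end{equation}}

\noindent{\bf Theorem 3:} {\it Suppose $p\le\frac12$ and $Kp-\ln K\to\infty$.
With probability tending to $1$, the infections $A\cup\{v\}$ and
$A\setminus\{v\}$, with no further injections, lead to the same state of the
entire network at $t=6$.}

\medskip
If $K^{-2+\delta}\le p\le(1-\delta)\ln K/K$, then $dq\ge\kappa K^\delta$, so
the errors in (\ref{t1}) and (\ref{t2}) are smaller than any power of $1/K$.
The low sites at every odd time then reproduce $A$, and the density of sites
which are ever wrong is $o(p)$. If also $Kp\to\infty$, almost all the other
clones are armed, so the network discriminates self from non-self. Above the
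threshold, Theorem 3 shows that no method of read-out can detect a typical
antigen, even if all the others are known. The critical number of antigens is
therefore $N\ln K/K$, and the width of the transition is of order $N/K$.

\subsection{Writing the memory}

Call a site $b$ a {\it gap} if $U(-b)\cap A=\emptyset$, a {\it hole} if it is
an uninfected gap, and {\it saturated} if $U(-b)\subset A$. Since $H_1=A$ and
the antigens are still present at $t=1$, the low sites at $t=2$ are exactly
the holes and the saturated sites.

If $v\in A$ there is no hole in $U(-v)$. If $v\notin A$ and $Kq$ is large,
there usually is one. The first steps of the dynamics thus act as a Bloom
filter \cite{bloom70}. The difficulty lies in permanence. A large lattice
contains arbitrarily large atypical regions, and disturbances spreading from
them have unlimited time to reach $v$. We shall enclose $v$ in a locked
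pattern which avoids all such regions.

Let $\Gamma=\{e_i+e_j:i<j\}$, a set of $\gamma=d(d-1)/2$ vectors. Two distinct
sets $U(b)$ share at most two sites, so two distinct sites are both gaps with
probability at most $(1-p)^{2K-2}\le4q^2$.

\medskip\noindent{\bf Lemma 2:} {\it For every site $w$, the probability that
$w+\Gamma$ contains no hole is at most $\exp[-\kappa\min(K^2q,K)]$. The same
holds for $w-\Gamma$.}

\medskip\noindent{\it Proof:} We use Janson's inequality
\cite[Theorem 2.14]{jlr00}. If $X$ counts those sets of a family $\{S_b\}$
which avoid $A$, then $\Pr(X=0)\le\exp(-\langle X\rangle^2/2\Delta)$. Here
$\Delta$ is the sum of the probabilities that $S_b\cup S_{b'}$ avoids $A$,
over ordered pairs with $S_b\cap S_{b'}\ne\emptyset$, including $b=b'$.

Take $S_b=\{b\}\cup U(-b)$ for $b\in w+\Gamma$. Then
$\gamma q/2\le\langle X\rangle\le\gamma q$. The sets $S_b,S_{b'}$ meet only if
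$|b-b'|\le2$ or $|b+b'|\le1$, which leaves at most $2K$ choices of
$b'\in w+\Gamma$ for each $b$. So $\Delta\le\gamma q+8K\gamma q^2$, and
$\langle X\rangle^2/2\Delta\ge\gamma q/[8(1+8Kq)]$. \eop

Call $w$ {\it good} if it is not saturated and each of $w+\Gamma$ and
$w-\Gamma$ contains both a hole and a site of $-A$. Otherwise call it
{\it bad}. This depends only on the infections in $U_2(w)\cup U_3(-w)$. In the
range (\ref{range}) we have $K^2p\ge K^\delta$ and, for large $d$,
$K^2q\ge K^\delta/2$. Hence every site is bad with probability at most
\begin{equation}
\epsilon=p^K+2(1-p)^\gamma+2e^{-\kappa\min(K^2q,K)}\le\exp(-\kappa K^\delta).
\label{eps}
\end{equation}

\subsection{A sheet of good sites}

For finite $L$ we extend all variables periodically to ${\mathbb Z}^d$, where
they still obey (\ref{maps}). The next construction follows the idea of
Lipschitz percolation \cite{dirr10}. Here we must also control the dependence
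between nearby sites and between mirror images.

\medskip\noindent{\bf Lemma 3:} {\it Assume (\ref{range}), let $d$ be large
and fix a site $u$. With probability at least $1-\exp(-\kappa K^\delta)$ there
is a set $W\subset{\mathbb Z}^d$ of good sites, containing $U_2(u)$, such that
\begin{equation}
U(w+\Gamma)\subset W\quad\text{or}\quad U(w-\Gamma)\subset W
\qquad\text{for every }w\in W.
\label{sheet}
\end{equation}}

\noindent{\it Proof:} Define the height $\ell(x)=\sum_i(x_i-u_i)$. A
{\it chain} is a sequence of bad sites $y_1,\dots,y_n$, $n\ge1$, with
\begin{equation}
\ell(y_1)\le4,\qquad
\ell(y_{k+1})\le\ell(y_k)+14-\tfrac13|y_{k+1}-y_k|.
\label{chain}
\end{equation}
It {\it covers} $u$ if $\ell(y_n)+10-\frac13|u-y_n|>0$.

\smallskip\noindent$\bullet$ {\it Construction of $W$:} Suppose no chain
covers $u$. Let $Y$ be the set of last sites of chains, and put
$$g(x)=\max\Big\{0,\ \sup_{y\in Y}\big[\ell(y)+10-\tfrac13|x-y|\big]\Big\}.$$
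Then $g(u)=0$, so $g$ is finite everywhere and
$|g(x)-g(x')|\le\frac13|x-x'|$. For non-empty $Y$ the supremum is attained,
since all values are multiples of $\frac13$. Let $f=\ell-g$ and
$W=\{x:|f(x)|\le4\}$. On $U_2(u)$ we have $|f|\le8/3$, so $U_2(u)\subset W$.

Let $y$ be a bad site with $f(y)\le4$. If $g(y)=0$ then $y$ starts a chain,
and otherwise it extends one. So $y\in Y$, which forces $f(y)\le-10$. Hence
$W$ contains no bad site.

For $x\in U(w+\Gamma)$ we have $1\le\ell(x)-\ell(w)\le3$ and $|x-w|\le3$, so
$0\le f(x)-f(w)\le4$. Thus $U(w+\Gamma)\subset W$ if $-4\le f(w)\le0$.
Similarly $U(w-\Gamma)\subset W$ if $0\le f(w)\le4$. This proves
(\ref{sheet}).

\smallskip\noindent$\bullet$ {\it Covering chains for $L=\infty$:} Take a
covering chain with the least $n$. Adding the inequalities (\ref{chain}) and
the covering condition bounds its length:
\begin{equation}
\sum_{k<n}|y_{k+1}-y_k|+|u-y_n|<42n.
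\label{length}
\end{equation}
Any two sites within distance $10$ satisfy the second inequality of
(\ref{chain}), since $10+10/3<14$. By minimality, non-consecutive sites of the
chain are therefore more than $10$ apart.

Fix any sequence with this separation and consider its odd-numbered sites. For
two of them, $y$ and $y'$, the sets $U_2(y)\cup U_3(-y)$ and
$U_2(y')\cup U_3(-y')$ meet only if $|y+y'|\le5$. Each $y$ has at most one
such partner, because two partners would be within distance $10$ of each
other. We can thus select at least $n/4$ sites which are bad independently. So
all $n$ sites are bad with probability at most $\epsilon^{n/4}$.

Read backwards from $u$, a sequence obeying (\ref{length}) is described by a
word of $43n$ letters (padded if necessary), each a unit step or a symbol
announcing the next site. There are at most $K^{43n}$ such words. Hence $u$ is
covered with probability at most $\sum_{n\ge1}(K^{43}\epsilon^{1/4})^n$.

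\smallskip\noindent$\bullet$ {\it Covering chains for finite $L$:} Put
$n_0=\lfloor L/200\rfloor$. Along a sequence of length less than $84n_0<L/2$,
distances on the periodic lattice agree with those in ${\mathbb Z}^d$. So the
preceding estimate holds for $n\le2n_0$.

A minimal covering chain with $n>2n_0$ contains at least $n/(2n_0)$ disjoint
blocks of $n_0$ consecutive sites. By (\ref{length}) one block has length less
than $84n_0$. The probability that such a block of bad sites exists anywhere
is at most $L^d(K^{85}\epsilon^{1/4})^{n_0}$. Since $L\ge K$, we have
$d\ln L\le\frac12L\ln K\le200n_0\ln K$. This probability is therefore at most
$(K^{285}\epsilon^{1/4})^{n_0}$. In both cases (\ref{eps}) completes the
proof. \eop

\subsection{Permanence: proof of Theorem 2}

Given $W$ as in Lemma 3, define
$$P=\{b\notin H_2:U(b)\subset W\},\qquad Q=\{a:U(a)\subset W\cap H_2\}.$$
If $a\in-A$ and $U(a)\subset W$, then $a\in Q$, since the sites of $U(a)$ are
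neither gaps nor saturated. By goodness and (\ref{sheet}), every $w\in W$ is
therefore within distance $2$ of both $P$ and $Q$. As $U(P)$ and $U(Q)$ lie in
$W$, Lemma 1 applies with $t_0=2$.

First take $u=-v$. If $U(-v)$ contains a hole, that hole belongs to $P$, so
$v\in-U(P)$ and $v$ is blank. Otherwise $-v\in Q$ and $v$ is marked. Thus,
whenever this sheet exists,
\begin{equation}
v\text{ is blank if }U(-v)\text{ contains a hole, and marked otherwise.}
\label{read}
\end{equation}
Next take a second sheet, with $u=v$. If $v$ is not a gap, then $U(v)$
contains a site of $-A$, which belongs to the corresponding $Q$. So $v$ is
high at all even $t\ge2$.

Conditioning on $v\in A$ or on $v\notin A$ multiplies probabilities by at most
$K^2$. Hence, for large $d$, both sheets exist with conditional probability at
least $1-\eta$. If $v\in A$, then $U(-v)$ contains no hole, and (\ref{t1})
follows.

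Now condition on $v\notin A$. For a neighbour $x$ of $v$, the site $-x$ is a
hole exactly when the $K$ sites of
$$T_x=\{-x\}\cup\big(U(x)\setminus\{v\}\big)$$
are uninfected. No site lies in more than two of these $2d$ sets. Choose one
set and inspect its sites one at a time. On finding an infected site, discard
the sets containing it and begin a new trial with a remaining set. All
previously inspected sites of that set are uninfected, so each trial finds a
hole with conditional probability at least $q$. At least $d$ trials are
available, and hence
$$\Pr(\text{no hole in }U(-v)\mid v\notin A)\le(1-q)^d.$$
With (\ref{read}) this gives (\ref{t2}). The site $v$ is a gap with
conditional probability $q$, and (\ref{t3}) follows.

Finally, let $p=(\ln K+c)/K$, so that $2dq\to e^{-c}$. The calculation is now
that of the isolated vertices of a random graph \cite{erre59}. Two distinct
sets $T_x$ share at most one site, so $k$ of them cover $kK-O(k^2)$ sites. The
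$k$-th factorial moment of the number of holes adjacent to $-v$ therefore
tends to $e^{-kc}$, and this number is asymptotically Poisson with mean
$e^{-c}$. The site $-v$ itself is a hole with probability $O(q)$. Together
with (\ref{read}) this proves (\ref{t4}). \eop

\subsection{Overloading: proof of Theorem 3}

The hypothesis implies $Kq\to0$. We compare the two runs, defining gaps and
holes with respect to $A\setminus\{v\}$. This set is distributed as $A$
conditioned on an event of probability at least $\frac12$. So it suffices to
show that each exceptional event below has probability $o(1)$ for $A$ itself.

Except with probability $O(Kq+K^42^{-K})$, there is no gap in
$\{v\}\cup U(-v)$, and no site of $U_4(v)\cup U(-v)$ is saturated in either
run. Assume this from now on.

\smallskip\noindent$\bullet$ {\it Reduction to $H_5$:} The sets $H_2$ could
differ only on $\{v\}\cup U(-v)$, and these sites are high in both runs. The
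sets $H_3$ could then differ only at $v$, which is suppressed in both. Hence
$H_2$ and $H_3$ agree, and $H_4$ can differ only at $v$. By (\ref{ab}), all the
injected antigens are present up to $t=3$, and at $t=4$ exactly those outside
$H_2$ remain. In particular the antigen at $v$ has gone. Using (\ref{ab})
again, $Ag$ and $Ab$ agree everywhere at $t=4$ and $t=5$. If $H_5$ also
agrees, then (\ref{maps}) and (\ref{ab}) show that all variables agree at
$t=6$.

\smallskip\noindent$\bullet$ {\it A hole near $v$:} Suppose $U_2(v)$ contains
a hole. Choose $x$ such that $U(x)$ contains both $v$ and this hole. Then
$-x\in U(-v)$ is high at $t=3$ and stimulates $v$ in both runs. So $H_4$
agrees, and therefore so does $H_5$. By Lemma 2 this settles the case
$K^2q\ge\frac1{10}\ln K$.

\smallskip\noindent$\bullet$ {\it No hole near $v$:} Let
$K^2q<\frac1{10}\ln K$, and suppose $U_2(v)$ contains no hole. Then
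$U_2(v)\subset H_2$, so all of $U(-v)$ is low at $t=3$. For $H_5$ to agree it
suffices that, for each $u\in U(v)$, the set $U(u)\setminus\{v\}$ contains a
high site and a low site at $t=4$.

Since $-u$ is not a gap, $U(u)\setminus\{v\}$ contains an infected site $a$.
At $t=3$ its antigen is present and $-u\in U(-a)$ is low. So $a$ is high at
$t=4$.

Call $x$ {\it quiet} if it is uninfected and $U_2(x)$ contains no gap. A quiet
site $x\in U_2(v)\setminus\{v\}$ is low at $t=4$, because $U_2(x)\subset H_2$
makes all of $U(-x)$ low at $t=3$. The probability of an infected gap in
$U_2(v)$ is at most $K^2pq\le Kq\ln(1/q)=o(1)$, so we may assume that $v$ is
quiet. It remains to bound
\begin{equation}
\begin{aligned}
\sum_{u\in U(v)}&\Pr\big(v\text{ is the only quiet site of }U(u)\big)\\
&=\Pr\big(U(v)\text{ has exactly one quiet site}\big).
\end{aligned}
\label{mt}
\end{equation}
To see this identity, note that the events involve $A$ on $U_2(v)$ and $-A$ on
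$U_5(v)$. These are independent homogeneous fields, because $v$ is far from
$-v$. Translating both by $v-u$ turns the term $u$ into the probability that
$2v-u$ is the only quiet site of $U(v)$.

\smallskip\noindent$\bullet$ {\it Quiet sites are numerous:} We use Harris's
inequality \cite{harris60}, which says that two increasing (or two decreasing)
functions of independent variables have non-negative covariance. Let $X_i$ be
the number of gaps in $U_2(v+e_i)$, and let $I_i$ be the indicator of $X_i>0$.
Then
$$\Pr(X_i=0)\ge(1-q)^{K^2}\ge K^{-1/5}.$$
Both $I_i$ and $X_i-I_i$ decrease with $A$. Hence, for $i\ne j$,
$${\rm Cov}(I_i,I_j)\le{\rm Cov}(X_i,X_j)=O(Kq+K^3q^2)=O(K^{-1}\ln^2K).$$
The middle estimate holds because the two balls share $O(K)$ sites, and gaps
at $b$ and $b'$ are independent unless $|b-b'|\le2$. For such a pair, $b-v$
and $b'-v$ together involve at most three coordinates other than $i,j$, so
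there are $O(K^3)$ pairs.

The number of indices $i\le d$ with $X_i=0$ thus has mean at least $dK^{-1/5}$
and variance $O(K\ln^2K)$. By Chebyshev's inequality it tends to infinity in
probability. Each corresponding site $v+e_i$ is uninfected with probability at
least $\frac12$, independently of the others and of the $X_j$. So $U(v)$ has
at least two quiet sites with probability tending to $1$, and (\ref{mt}) tends
to zero. \eop

\section{Summary and Conclusion:}

The pulse left by one antigen in the CDS network spreads everywhere, and on
some finite lattices it dies out. Many antigens presented together behave
better: they lock one another into a pattern of period two which no later
infection can disturb. Such patterns realize, asymptotically, the entire
capacity of the network, which is half a bit per clone. For random antigens
the memory takes the form of specific and permanent tolerance, and it breaks
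down sharply at $N\ln K/K$ antigens.

The scope of these results should be kept in mind. They concern the
deterministic, synchronous maps (\ref{maps}); the memory is protected against
antigens, not against errors in the updating. The antigens are presented at
the start, and the locking which protects a memory also prevents the locked
clones from learning anything further. Theorem 1 holds for every $d\ge2$, but
its two bounds meet only as $d\to\infty$. Theorems 2 and 3 are asymptotic in
$d$, and our constants require $d$ to be very large. Random antigens on the
square lattice, loads $p$ of order $K^{-2}$ or less, and the continuum version
of the model remain open.

\begin{thebibliography}{99}

\bibitem{bbm53} Billingham R E, Brent L and Medawar P B, 1953, Nature
{\bf 172}, 603

\bibitem{jerne74} Jerne N K, 1974, Ann. Immunol. (Inst. Pasteur) {\bf 125C},
373

\bibitem{chow94} Chowdhury D, Deshpande V and Stauffer D, 1994, International
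Journal of Modern Physics C {\bf 5}, 1049

\bibitem{chow98} Chowdhury D, 1998, {\it Immune Network: An Example of Complex
Adaptive Systems}, arXiv:cond-mat/9803033

\bibitem{boer89} De Boer R J and Hogeweg P, 1989, Bulletin of Mathematical
Biology {\bf 51}, 381

\bibitem{weis90} Weisbuch G, De Boer R J and Perelson A S, 1990, Journal of
Theoretical Biology {\bf 146}, 483

\bibitem{weop94} Weisbuch G and Oprea M, 1994, Bulletin of Mathematical
Biology {\bf 56}, 899

\bibitem{bout95} Boutet de Monvel J H and Martin O C, 1995, Bulletin of
Mathematical Biology {\bf 57}, 109

\bibitem{parisi90} Parisi G, 1990, Proceedings of the National Academy of
Sciences USA {\bf 87}, 429; see also arXiv:cond-mat/9501046

\bibitem{agl13} Agliari E, Annibale A, Barra A, Coolen A C C and Tantari D,
2013, {\it Immune networks: multi-tasking capabilities near saturation},
arXiv:1305.5936

\bibitem{stweis92} Stauffer D and Weisbuch G, 1992, Physica A {\bf 180}, 42

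\bibitem{zorz98} Zorzenon dos Santos R M and Bernardes A T, 1998,
{\it Immunization and Aging: a Learning Process in the Immune Network},
arXiv:cond-mat/9809338

\bibitem{schulz14} Schulz R, Werner B and Behn U, 2013, {\it Self tolerance in
a minimal model of the idiotypic network}, arXiv:1308.6546; see also
arXiv:1609.05735

\bibitem{wolf83} Wolfram S, 1983, Reviews of Modern Physics {\bf 55}, 601

\bibitem{sapo01} Sapozhenko A A, 2001, Diskretnaya Matematika {\bf 13}, 56

\bibitem{ilka13} Ilinca L and Kahn J, 2013, Order {\bf 30}, 427; see also Kahn
J and Park J, 2019, {\it The number of maximal independent sets in the Hamming
cube}, arXiv:1909.04283

\bibitem{gowe70} Golomb S W and Welch L R, 1970, SIAM Journal on Applied
Mathematics {\bf 18}, 302

\bibitem{bloom70} Bloom B H, 1970, Communications of the ACM {\bf 13}, 422

\bibitem{jlr00} Janson S, \L uczak T and Ruci\'nski A, 2000, {\it Random
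Graphs} (Wiley)

\bibitem{dirr10} Dirr N, Dondl P W, Grimmett G R, Holroyd A E and Scheutzow M,
2010, Electronic Communications in Probability {\bf 15}, 14

\bibitem{erre59} Erd\H os P and R\'enyi A, 1959, Publicationes Mathematicae
Debrecen {\bf 6}, 290

\bibitem{harris60} Harris T E, 1960, Proceedings of the Cambridge
Philosophical Society {\bf 56}, 13

\end{thebibliography}
\end{document}
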